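\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\conj}{\operatorname{conj}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Moduli of pseudoholomorphic simple Harnack curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P25, 32Q65; Secondary 14M25}
\keywords{Pseudoholomorphic curves, Harnack curves, moduli spaces}

\begin{abstract}
We prove that for every real tame almost complex structure $J$ on $\C P^2$, the $J$-holomorphic simple Harnack curves of a given degree form four copies of a convex polyhedral cone, with boundary points and areas of ovals as global coordinates. This strengthens Brugall\'e's topological classification into an existence and uniqueness theorem, and extends the Kenyon--Okounkov parametrization to non-integrable structures. We prove the same result in toric surfaces.
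\end{abstract}
\maketitle

By a \emph{real curve} we mean a compact Riemann surface $C$, connected unless otherwise stated, together with an anti-holomorphic involution. It is \emph{maximal} if the fixed locus $\R C$ consists of $g(C)+1$ circles. This happens exactly when $\R C$ cuts $C$ into two surfaces of genus $0$, whose closures are the \emph{halves} of $C$.

Let $X$ be $\C P^2$ or another toric surface, with its standard conjugation $\conj$. An almost complex structure $J$ on $X$ is \emph{real} if it anticommutes with $d\conj$, and is \emph{tamed} by a symplectic form $\omega$ if $\omega(v,Jv)>0$ for $v\neq0$. A \emph{real $J$-holomorphic curve} is an equivariant $J$-holomorphic map $\phi:C\to X$ from a real curve, taken up to reparametrization. A \emph{solitary node} is a real point where $\phi(C)$ consists of two transverse branches exchanged by $\conj$.

\section{Introduction}

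Let $J$ be a real almost complex structure on $\C P^2$ tamed by the Fubini--Study form $\omega_{FS}$, and let $L_0,L_1,L_2$ be three real $J$-holomorphic lines without a common point. Following \cite{Mik00,Bru}, a real $J$-holomorphic curve $\phi:C\to\C P^2$ is a \emph{simple Harnack curve} if
\begin{itemize}
\item $C$ is maximal;
\item some component $\OO$ of $\R C$ contains three disjoint arcs $l_i\supset\phi^{-1}(L_i)$.
\end{itemize}
The other components of $\R C$ are the \emph{ovals}. We call the points of $\phi^{-1}(L_i)$ \emph{contact points}, and their intersection multiplicities \emph{contact orders}. The following theorem goes back to Mikhalkin \cite{Mik00} and Mikhalkin--Rullg{\aa}rd \cite{MR} in the algebraic case.

\begin{thm}[Brugall\'e \cite{Bru}]\label{thm:bru}
All singularities of a $J$-holomorphic simple Harnack curve of degree $d$ are solitary nodes. In each of the two genera $0$ and $\frac{(d-1)(d-2)}2$, the degree and the sequences of contact orders determine the topological type of $(\R P^2,\R\phi(C)\cup\bigcup_i\R L_i)$.
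\end{thm}

For algebraic curves, the whole moduli space is known.

\begin{thm}[Kenyon--Okounkov \cite{KO}]\label{thm:ko}
Algebraic simple Harnack curves of degree $d$, taken modulo $(\R^*)^2$, form an orthant $\R_{\ge0}^{(d+4)(d-1)/2}$. Its coordinates are the areas of the holes of the amoeba and the distances between consecutive parallel tentacles.
\end{thm}

Olarte \cite{Ola} extended Theorem~\ref{thm:ko} to algebraic curves in all projective toric surfaces, proving a conjecture of Cr\'etois and Lang \cite{CL}. These works rely on the torus action, on explicit parametrizations and on the Ronkin function, none of which is available for a general $J$. Real pseudoholomorphic curves may in fact behave differently from algebraic ones, see for instance \cite{Ore}. Theorem~\ref{thm:bru}, for its part, does not tell which simple Harnack curves exist for a given $J$, nor how many.

\bigskip
The purpose of this paper is to answer these two questions for every $J$, every degree and every genus.

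The points $L_i\cap L_j$ cut each $\R L_i$ into two open segments. On each of these six segments, choose a diffeomorphism $t$ onto $\R$ which increases from $L_{i-1}$ towards $L_{i+1}$ (indices are taken modulo $3$). On each of the four open quadrants, choose an area form which is \emph{infinite near the boundary}: every open subset of the closed quadrant which meets its boundary has infinite area. Logarithmic coordinates and logarithmic area are the model.

Let $\phi$ be a simple Harnack curve of degree $d$. Denote by $t_{i,1}\le\dots\le t_{i,d}$ the coordinates of its intersection points with $L_i$, repeated according to their contact orders. We will see that $\phi$ has $p=\frac{(d-1)(d-2)}2$ ovals and solitary nodes in total, and that they carry natural labels $v$. Let $a_v$ be the area enclosed by the oval labeled $v$, with $a_v=0$ for a node. These numbers define a point $\Phi(\phi)$ of the cone
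$$
\KK_d=\Big(\{(t_{i,j})\in\R^{3d} : t_{i,1}\le\dots\le t_{i,d}\}\big/\R(1,\dots,1)\Big)\times\R_{\ge0}^{p}
\ \cong\ \R^2\times\R_{\ge0}^{(d+4)(d-1)/2}.
$$
The quotient by $\R(1,\dots,1)$ replaces the Menelaus relation between the boundary points of an algebraic curve. Faces of cones are always taken relatively open. The face containing $\Phi(\phi)$ records the contact orders and the labels of the nodes. Spaces of curves are equipped with the Hausdorff topology on images.

\begin{thm}\label{thm:plane}
For all $J,L_0,L_1,L_2$ as above and all $d\ge1$, the space of $J$-holomorphic simple Harnack curves of degree $d$ has four connected components, and $\Phi$ maps each of them homeomorphically onto $\KK_d$.

In every genus, the topological type of $(\R P^2,\R\phi(C)\cup\bigcup_i\R L_i)$ is determined by the face of $\KK_d$ containing $\Phi(\phi)$, independently of $J$.
\end{thm}

For example, for every $J$ there are exactly four rational simple Harnack curves of degree $d$ with given boundary coordinates up to a common shift.

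\medskip
We deduce Theorem~\ref{thm:plane} from a statement in which $J$ varies, and which holds in any non-singular projective toric surface $X$. Let $u_1,\dots,u_k\in\Z^2$ be the primitive generators of the rays of its fan in counterclockwise order, with indices modulo $k$. Let $D_1,\dots,D_k$ be the toric divisors and $D$ their union. The points $D_i\cap D_{i+1}$ are the \emph{corners}.

Consider the space, with its $C^\infty$ topology, of real almost complex structures on $X$ which are tamed by some symplectic form and make all $D_i$ holomorphic. We denote by $\JJ$ the path component of the standard structure $J_0$ in this space. It contains every element tamed by a K\"ahler form, see Lemma~\ref{lem:convex}. No integrability near $D$ is required.

Let $\Delta$ be a lattice polygon with non-empty interior whose successive sides $\Delta_i$ are given by the vectors $d_iu_i$, with $d_i\ge0$. (It is the usual Newton polygon turned by a right angle.) Let $I$ be the set of its interior lattice points, and put $p=|I|$ and $n=\sum d_i$. A curve has \emph{degree $\Delta$} if its intersection number with $D_i$ is $d_i$ for all $i$. It is a \emph{simple Harnack curve} if $C$ is maximal and a component $\OO$ of $\R C$ contains disjoint arcs $l_1,\dots,l_k$, in this cyclic order, with $l_i\supset\phi^{-1}(D_i)$. Such a curve avoids the corners. Let $\HH$ be the space of pairs $(J,\phi)$ where $J\in\JJ$ and $\phi$ is a $J$-holomorphic simple Harnack curve of degree $\Delta$.

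Let $\rho:X\to Q=X/(S^1)^2$ be the quotient map. The space $Q$ is a polygon with sides $Q_i=\rho(D_i)$, and $\rho$ identifies each closed quadrant of $\R X$ with $Q$. On the interior of each $Q_i$, choose a diffeomorphism $t$ onto $\R$ which increases from $Q_{i-1}$ towards $Q_{i+1}$. For each $v\in I$, choose an area form $\mu_v$ on the interior of $Q$, infinite near the boundary, with which to measure the oval labeled $v$. As before we obtain a point $\Phi(\phi)$ of
$$
\KK=\Big(\{(t_{i,j})\in\R^{n} : t_{i,1}\le\dots\le t_{i,d_i}\}\big/\R(1,\dots,1)\Big)\times\R_{\ge0}^{I}.
$$

\begin{thm}\label{thm:toric}
The space $\HH$ has four connected components $\HH^\epsilon$, $\epsilon\in(\Z/2\Z)^2$, and each of the maps
$$\HH^\epsilon\longrightarrow\JJ\times\KK,\qquad (J,\phi)\longmapsto(J,\Phi(\phi))$$
is a homeomorphism. The curves in $\HH$ have no singularities other than solitary nodes, and the topological type of $(\R X,\R\phi(C)\cup\R D)$ is determined by the face of $\KK$ containing $\Phi(\phi)$.
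\end{thm}

Some consequences are collected in Appendix~\ref{app}. In particular, one may prescribe exactly all boundary points but one, and the space of symplectic simple Harnack curves has weakly contractible components.

The proof goes as follows. Lifting the argument map to a half of $C$ gives the labels and the singularities. A count of zeros of normal vector fields shows that $\Phi$ is a local homeomorphism over each face of $\KK$. The main point is that $\Phi$ is proper: if the boundary data stay bounded, a Gromov limit is either a simple Harnack curve or contains the whole of $D$, and in the second case the area of some oval tends to infinity. Hence $\Phi$ is a covering over each face, and its sheets can be counted at $J_0$. Neither a gluing theorem nor Theorems~\ref{thm:bru} and~\ref{thm:ko} are used.

Several ideas are borrowed. The use of areas as coordinates, with the count of two zeros on each oval, is due to Kenyon and Okounkov. The lifted argument and the labels are the index diagram and the real index introduced for algebraic curves by Mikhalkin \cite{Mik17}. Following curves along a path of almost complex structures is the method of Gromov \cite{Gro}, see also \cite{Sik}.

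\section{Proof of Theorems \ref{thm:plane} and \ref{thm:toric}}

\subsection{Reduction to Theorem \ref{thm:toric}}

We use the retraction of Gompf \cite[Corollary 4.2]{Gom}.

\begin{lemma}\label{lem:convex}
Let $\omega$ be a symplectic form on $X$. The convex set of endomorphisms $A$ of $TX$ with $\omega(v,Av)>0$ for $v\ne0$ admits a retraction $j$, defined pointwise, onto the set of almost complex structures tamed by $\omega$. The structure $j(A)$ preserves every subspace preserved by $A$, and is real if $A$ anticommutes with $d\conj$.
\end{lemma}
\begin{proof}
Since $A$ has no real eigenvalue, we may set
$$j(A)=A(-A^2)^{-1/2}=\frac1\pi\int_0^\infty\big((\lambda-A)^{-1}+(-\lambda-A)^{-1}\big)\,d\lambda .$$
Only tameness needs to be checked. If $\lambda\in\R$ and $v=(\lambda-A)w\neq0$, then $\omega(v,(\lambda-A)^{-1}v)=\omega(w,Aw)>0$.
\end{proof}

Let $J$ and the $L_i$ be as in Theorem~\ref{thm:plane}. Lemma~\ref{lem:convex} gives a smooth path $(J_r)_{0\le r\le1}$ of real $\omega_{FS}$-tame structures from $J_0$ to $J$. By \cite{Gro}, two distinct points lie on a unique $J_r$-holomorphic line. This line depends smoothly on the data, and is real if the two points are. Let $L_0(r)$ be the line through $L_0\cap L_1$ and $L_0\cap L_2$. Move the third vertex $L_1\cap L_2$ in $\R P^2$ so that it stays off $L_0(r)$, and join it to the first two.

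We get a family of three real lines $L_i(r)$, pairwise transverse and without a common point, with $L_i(1)=L_i$. It is induced by an equivariant ambient isotopy $\psi_r$: construct the generating vector field in charts straightening the lines, glue with a partition of unity, and average under $\conj$. Taking the $L_i(0)$ as coordinate lines, we see that $\psi_1^*J\in\JJ$.

We will see in Section~\ref{sec:arg} that $\epsilon$ determines the segment of $\R L_i$ met by the curve, and the quadrant of each oval. So for each $\epsilon$, the choices made before Theorem~\ref{thm:plane} amount to a choice of $t$ and of the $\mu_v$ on $Q$. Thus Theorem~\ref{thm:plane} follows from Theorem~\ref{thm:toric}, which we now prove.

\subsection{Notation and standard facts}

We write the points of $(\C^*)^2$ as $\exp(-x-\ii\pi\theta)$, with $x\in\R^2$ and $\theta\in\R^2/2\Z^2$. Real points are those where $\theta$ is integral, and $x$ identifies the interior of $Q$ with $\R^2$. When working near $D_i$, we use the toric chart $(z,w)\in\C^2$ in which
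$$D_i=\{z=0\},\qquad D_{i+1}=\{w=0\},\qquad x+\ii\pi\theta=-(\log z)\,u_i-(\log w)\,u_{i+1}.$$
We then put $y=-\log|w|=\det(u_i,x)$. This is a coordinate on the interior of $Q_i$, and $dt/dy>0$.

Every $J\in\JJ$ induces the same orientations on $X$ and on the $D_i$ as $J_0$, and the same Chern class. A curve of degree $\Delta$ has Chern number $n$ and, by Pick's formula, self-intersection $n+2p-2$. We use the following three facts.

\medskip\noindent
\emph{Intersections} (\cite[Section 2.6 and Appendix E]{McS}). Isolated intersections of $J$-holomorphic curves are positive. If $\phi$ is somewhere injective of degree $\Delta$ and genus $g$, the adjunction formula expresses $p-g$ as a sum of positive integers, one for each critical point of $\phi$ and one for each unordered pair of distinct points with the same image. A pair contributes $1$ only if it gives a transverse intersection.

Suppose that a real curve $\phi$ meets $D_i$ with multiplicity $m$ at $q\in\R C$, away from the corners, and let $s$ be a real holomorphic coordinate centered at $q$. The leading Taylor term of $z\circ\phi$ is holomorphic for the structure induced by $J$ on the normal line of $D_i$, see \cite[Lemma 3.4]{IP}. Hence
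\begin{equation}\label{eq:contact}
z\circ\phi(s)=\alpha\Re(s^m)+\ii\beta\Im(s^m)+O(|s|^{m+1}),\qquad \alpha,\beta\in\R,\quad \alpha\beta>0 .
\end{equation}

\medskip\noindent
\emph{Automatic transversality} (\cite{Gro,HLS}). Let $\phi$ be a real immersed $J$-holomorphic curve of degree $\Delta$ and genus $g$. Since $n>0$, its normal Cauchy--Riemann operator is surjective. So for $J'$ close to $J$, the real $J'$-holomorphic curves $C^\infty$-close to $\phi$ form a manifold $M_{J'}$ of dimension $n+g-1$, which varies continuously with $J'$. The tangent space $T_\phi M_J$ consists of the real sections of the normal bundle in the kernel of this operator. A non-zero section in the kernel has exactly $n+2g-2$ zeros, counted with their orders of vanishing. At a real point, this order can be read along $\R C$.

\medskip\noindent
\emph{Compactness} (\cite{Gro}; for the real version, apply \cite{IS} to the halves and double). Let $J_\nu\to J$ in $\JJ$, and let $\phi_\nu:C_\nu\to X$ be real $J_\nu$-holomorphic curves of degree $\Delta$, with $C_\nu$ maximal of genus $g$. A subsequence converges to a real stable map. Let $\phi':C'\to X$ be the normalization of its non-constant part, where $C'$ may be disconnected. We call $Z=\phi'_*[C']$ the \emph{limit cycle}.

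There is a finite invariant set $P\subset C'$, which may be enlarged at will, with the following property. Choose small disjoint balls centered at the points of $\phi'(P)$, and let $K$ be the complement in $C'$ of an invariant union of sufficiently small open disks around the points of $P$. For large $\nu$, the surface $K$ embeds in $C_\nu$, equivariantly and preserving orientation, in such a way that $\phi_\nu|_K\to\phi'|_K$ smoothly and $\phi_\nu$ maps the closure of $C_\nu\setminus K$ into the balls. In particular $\phi_\nu(C_\nu)$ converges to the support of $Z$, and is eventually homologous to $Z$ in any neighborhood of this support. If $C'$ is connected of genus $g$, then the stable map has no node, and $\phi_\nu\to\phi'$ smoothly.

\subsection{Lifting the argument}\label{sec:arg}

In this section and the next, $(J,\phi)\in\HH$ is fixed and $C$ has genus $g$. The count in the first lemma is modeled on \cite[Section 2.2]{Bru}, see also \cite[Section 4]{Kri}.

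\begin{lemma}\label{lem:inj}
The map $\phi$ is somewhere injective.
\end{lemma}
\begin{proof}
Write $\phi=\phi'\circ\psi$, where $\phi'$ is somewhere injective and $\psi:C\to C'$ has degree $\delta$. This factorization is unique, hence real. At least three $d_i$ are positive, so we can choose contact points in three different arcs $l,l',l''$ among the $l_i$. Let $b,b',b''$ be their images in $C'$. The fibers of $\psi$ over these points lie in $l,l',l''$ respectively.

Let $h'$ be a conjugation invariant harmonic function on $C'\setminus\{b,b'\}$ with logarithmic poles of opposite signs at $b$ and $b'$, and let $h=h'\circ\psi$. If the fibers over $b$ and $b'$ have $r$ and $r'$ points, the meromorphic form $\partial h$ has $r+r'$ simple poles, and so $2g-2+r+r'$ zeros. By invariance, a critical point of $h|_{\R C}$ is a zero of $\partial h$ with the same multiplicity. There are at least two such points on each oval, $r-1$ between the poles on $l$, and $r'-1$ between the poles on $l'$. Finally $h$ takes the value $h'(b'')$ at least $\delta$ times on $l''$, counted with multiplicity, so Rolle's theorem gives $\delta-1$ more. Hence $\delta=1$.
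\end{proof}

Let $S$ be the half of $C$ whose boundary orientation runs through $l_1,\dots,l_k$ in this order. Let $\widehat S$ be obtained from $S$ by replacing each contact point with a half-circle, using polar coordinates. We call \emph{outer boundary} the component of $\partial\widehat S$ coming from $\OO$, and \emph{arcs of $\OO$} the components of $\OO\setminus\phi^{-1}(D)$.

By \eqref{eq:contact}, the map $\theta\circ\phi$ extends smoothly to $\widehat S$. Along the half-circle of a contact point of order $m$ with $D_i$, it moves by $mu_i$, on a straight line and with non-zero speed. It is constant and integral on each oval and on each arc of $\OO$. Since the ovals generate $H_1(\widehat S)$, it lifts to $\R^2$. The lift maps the outer boundary onto the boundary of a translate $\Delta+\epsilon$, with $\epsilon\in\Z^2$ well defined modulo $2$. We call $\epsilon \bmod 2$ the \emph{sign} of $\phi$, and define $\HH^\epsilon$ as the set of curves of sign $\epsilon$. Subtracting $\epsilon$ from the lift, we get a canonical map
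$$\Theta:\widehat S\longrightarrow\R^2$$
which sends the outer boundary once around $\partial\Delta$, counterclockwise. For a lattice point $v$, we put $\OO_v=\Theta^{-1}(v)$ and call $v$ the \emph{label} of $\OO_v$. An oval or an arc labeled $v$ is mapped to the quadrant $\theta=v+\epsilon$. Since $\det(u_i,\cdot)$ is constant on $\Delta_i$, the coordinate $w$ has the same sign at all contact points with $D_i$. So they are mapped to the same half of $\R D_i$, determined by $\epsilon$.

\begin{lemma}\label{lem:labels}
The map $\phi$ is an immersion, and the singularities of $\phi(C)$ are $p-g$ solitary nodes, none of which lies on $D$. The map $v\mapsto\OO_v$ is a bijection from $I$ to the set formed by the ovals and by the points of $S$ lying over the nodes.
\end{lemma}
\begin{proof}
Let $v\in I$. The image of the outer boundary avoids $v$ and winds once around it, while $\Theta$ is constant on the other boundary components. Hence $\Theta$ takes the value $v$, either on an oval or at an interior point $b$ of $S$. In the second case $\phi(b)$ is real, so $\phi(b)=\phi(\bar b)$. As there are $g$ ovals, we find at least $p-g$ such pairs $\{b,\bar b\}$. By Lemma~\ref{lem:inj} and the adjunction formula, there are exactly $p-g$ of them, they give transverse intersections, and $\phi$ has no other double point and no critical point. Thus $p$ ovals and points account for the $p$ values in $I$.
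\end{proof}

For $v\in I$, let $W_v\subset\R^2$ be the open disk bounded by $\rho\phi(\OO_v)$ if $\OO_v$ is an oval, and let $W_v=\emptyset$ otherwise. We set $a_v=\mu_v(W_v)$. This completes the definition of $\Phi$.

\begin{lemma}\label{lem:order}
The coordinate $t$ is strictly increasing along the sequence of contact points in $l_i$, ordered by the orientation of $\partial S$.
\end{lemma}
\begin{proof}
Let $\OO_v$ be the arc from a contact point $q\in l_i$ to the next one $q'\in l_i$. The point $v$ is interior to the side $\Delta_i$. By Lemma~\ref{lem:labels}, we have $y(q)\neq y(q')$, and $\gamma=x\circ\phi|_{\OO_v}$ is a properly embedded arc in $\R^2$. By \eqref{eq:contact}, the direction of $\gamma'$ tends to that of $-u_i$ at $q$, and to that of $u_i$ at $q'$. Close up $\gamma$ by a distant segment parallel to $u_{i+1}$. Hopf's Umlaufsatz shows that $\gamma'$ turns by $-\pi$ if $y(q)<y(q')$, and by $\pi$ otherwise. We compute this angle in a second way.

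At a real point of $(\C^*)^2$, the structure $J$ sends the $x$-directions to the $\theta$-directions by an invertible matrix $B$. The inner normal derivative of $\Theta$ along $\OO_v$ is therefore $B\gamma'$. Write
$$J\partial_{\Re z}=b_{11}\partial_{\Im z}+b_{21}\partial_{\Im w},\qquad J\partial_{\Re w}=b_{12}\partial_{\Im z}+b_{22}\partial_{\Im w}$$
along $\R X$. In the basis $(u_i,u_{i+1})$ we have
$$B=\frac1\pi\begin{pmatrix}b_{11}& wb_{12}/z\\ zb_{21}/w& b_{22}\end{pmatrix}.$$
Since $D_i$ is $J$-holomorphic, $b_{12}$ vanishes for $z=0$. So $B$ extends to $\phi(q)$ and $\phi(q')$ as an invertible matrix having $u_i$ as an eigenvector. Keeping the arc fixed, a path from $J$ to $J_0$ in $\JJ$ deforms $B$ to $\frac1\pi\mathrm{Id}$ through matrix fields with the same properties. Hence $B\gamma'$ and $\gamma'$ turn by the same angle.

Choose collar coordinates $(\sigma,\eta)\in[0,1]\times[0,1)$ near the closure of this arc in $\widehat S$, such that $\{\eta=0\}$ is the closed arc and the sides $\{\sigma=0\}$ and $\{\sigma=1\}$ lie in the two half-circles. Then $\Theta-v=\eta V(\sigma,\eta)$ with $V$ continuous. The vector $V(\sigma,0)$ is a positive multiple of $B\gamma'$ for $0<\sigma<1$, and is non-zero for $\sigma=0,1$. So for small $\eta>0$, the path $\Theta(\cdot,\eta)$, whose ends lie on $\Delta_i$, turns around $v$ by the same angle as $\gamma'$.

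Remove $[0,1]\times[0,\eta)$ from $\widehat S$. By Lemma~\ref{lem:labels}, the map $\Theta$ omits $v$ on what remains, so the image of the new outer boundary has winding number $0$ around $v$. It consists of the path above and of a path in $\partial\Delta$ which turns by $\pi$ around $v$. Hence $\gamma'$ turns by $-\pi$.
\end{proof}

\subsection{Points enclosed by an oval}

Let $x_0\in\R^2$ and $T=\rho^{-1}(x_0)$. Let $E_i$ be the closure of the orbit of a point of $T$ under $\{\lambda^{u_i}:0<|\lambda|\le1\}\subset(\C^*)^2$. In the chart $(z,w)$, this is a disk $\{|z|\le|z_0|,\ w=w_0\}$. Its boundary lies in $T$, and $E_i\cdot D_j=\delta_{ij}$. For a $2$-cycle $Z$ disjoint from $T$, we set
$$e_i(Z,x_0)=Z\cdot E_i.$$
This number only depends on the class of $Z$ in $H_2(X\setminus T)$, and is locally constant in $x_0$. For algebraic curves these numbers encode the order map of \cite{FPT}, and the next lemma is a variant of its expression by linking numbers in \cite{Mik17}.

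\begin{lemma}\label{lem:enclosed}
If $x_0\notin\rho\phi(C)$ and $e_i(\phi(C),x_0)\neq0$ for all $i$, then $x_0\in W_v$ for some $v\in I$.
\end{lemma}
\begin{proof}
Assume that $x_0$ lies in no $W_v$ with $v\in I$. For each arc $\OO_v$ of $\OO$, let $\sigma_v$ be the counterclockwise interval of $\partial Q$ from the initial to the final point of $\rho\phi(\OO_v)$. Then $\sigma_v-\rho\phi(\OO_v)$ is the positively oriented boundary of a disk $W_v\subset Q$. By Lemma~\ref{lem:order}, the intervals $\sigma_v$ tile $\partial Q$. The cycle $\rho\phi(\partial S)$ bounds in $Q\setminus\{x_0\}$, and the ovals do not wind around $x_0$. Hence
$$\rho\phi(\OO)=\partial Q-\sum_{\text{arcs }\OO_v}\partial W_v$$
does not wind around $x_0$ either. So $x_0\in W_{v_0}$ for exactly one arc $\OO_{v_0}$. Choose $i$ with $v_0\in\Delta_i$, and put $\ell(v)=\det(u_i,v-v_0)$.

Let $R\subset Q$ be the closure of the ray $x_0+\R_{\ge0}u_i$. It ends in the interior of $Q_i$. Moving $x_0$ slightly, we may assume that this endpoint is not in $\rho\phi(C)$, and that $y(x_0)$ is a regular value of $y\circ\phi$. Then $\Gamma=(\rho\phi)^{-1}(R)$ is an invariant closed $1$-manifold transverse to $\R C$, which we orient as a level set of $y\circ\phi$. The solid torus $\rho^{-1}(R)$ is fibered by the disks $E_i$, so $e_i(\phi(C),x_0)$ is, up to sign, the degree of $\arg w$ on $\Gamma$. Conjugation reverses both $\arg w$ and the orientation of $\Gamma$, so the two halves of $C$ contribute equally. Therefore
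$$\pm\, e_i(\phi(C),x_0)=\int_{\Gamma\cap S}d(\ell\circ\Theta)=\pm\sum_v\ell(v)\,\big(R\cdot\rho\phi(\OO_v)\big),$$
where the sum runs over all ovals and arcs. If $\ell(v)\ne0$, then $v\notin\Delta_i$. In this case the closure of $W_v$ contains neither $x_0$ nor an interior point of $Q_i$, and so $R\cdot\rho\phi(\OO_v)=0$. Thus $e_i(\phi(C),x_0)=0$, a contradiction.
\end{proof}

\subsection{Limits of simple Harnack curves}

Let $(J_\nu,\phi_\nu)$ be a sequence in $\HH^\epsilon$ such that $J_\nu\to J\in\JJ$ and $\phi_\nu$ converges to a stable map. We keep the notation $\phi',C',Z,P,K$ of the compactness theorem.

\begin{lemma}\label{lem:dichotomy}
Suppose that the numbers $t_{i,j}(\phi_\nu)$ are all bounded above, or all bounded below. Then $Z$ either contains $D$ or avoids all corners.
\end{lemma}
\begin{proof}
Suppose that they are bounded above, the other case being symmetric. If $D_i\not\subset Z$, then by positivity of intersections each point of $Z\cap D_i$ is a limit of points of $\phi_\nu(C_\nu)\cap D_i$. So $Z$ avoids the corner $D_i\cap D_{i+1}$, and in particular $D_{i+1}\not\subset Z$. We conclude by going around $D$.
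\end{proof}

\begin{lemma}\label{lem:large}
If $Z$ contains $D$, then $I\neq\emptyset$ and $\max_{v\in I}a_v(\phi_\nu)\to\infty$.
\end{lemma}
\begin{proof}
Write $Z=Z'+\sum m_jD_j$, where $m_j\ge1$ and $Z'$ has no component in $D$. Choose an interior point of $Q_1$ outside $\rho(Z')$, and a neighborhood $U$ of this point, disjoint from $\rho(Z')$, such that $U\cap\R^2$ is a half-strip of direction $u_1$. Fix $x_0\in U\cap\R^2$ and put $e_j=e_j(Z',x_0)$. We claim that $e_j\ge0$ for all $j$.

First, $e_1=0$ because $E_1\subset\rho^{-1}(U)$. Next, apply $\lambda^{u_1}$ to the disks $E_k$ and $E_2$, and let $\lambda$ decrease from $1$ to $0$. They converge to holomorphic disks in $D_1$, and their boundaries stay in $\rho^{-1}(U)$. Hence $e_k\ge0$ and $e_2\ge0$ by positivity of intersections. Finally $X\setminus T$ deformation retracts onto $D$, so $[Z']=\sum e_j[D_j]$. This gives
$$e_{j-1}+(D_j\cdot D_j)\,e_j+e_{j+1}=Z'\cdot D_j\ge0\qquad\text{for all }j.$$
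Since $u_{j-1}+(D_j\cdot D_j)u_j+u_{j+1}=0$, these inequalities say that the function on $\R^2$ which is linear on the cones of the fan and equals $e_j$ at $u_j$ is convex. It has a local minimum at $u_1$, with value $0$. It is therefore non-negative, as claimed.

It follows that $e_j(Z,x_0)=m_j+e_j\ge1$ for all $j$ and all $x_0\in U\cap\R^2$. Let $U'$ be a compact connected subset of $U\cap\R^2$. For large $\nu$, the curve $\phi_\nu(C_\nu)$ is disjoint from $\rho^{-1}(U')$, and homologous to $Z$ in its complement. By Lemma~\ref{lem:enclosed} and connectedness, $U'$ is then enclosed by a single oval of $\phi_\nu$. Since $U$ meets $\partial Q$, we can choose $U'$ with $\min_v\mu_v(U')$ as large as we wish.
\end{proof}

\begin{lemma}\label{lem:limit}
If $Z$ avoids all corners, then $\phi'$ is a simple Harnack curve of degree $\Delta$ and sign $\epsilon$. Moreover $t_{i,j}(\phi_\nu)\to t_{i,j}(\phi')$ and $a_v(\phi_\nu)\to a_v(\phi')$.
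\end{lemma}
\begin{proof}
The cycle $Z$ contains no $D_i$, so we may assume that $P\supset\phi'^{-1}(D)$. We take the balls so small that a ball meets $D_i$ only if its center lies on $D_i$. Fix $K$ and a large $\nu$.

The surface $K^+=K\cap S_\nu$ has genus $0$. By adding disks and half-disks, it extends to a subsurface $S'\subset C'$ of genus $0$ whose union with its conjugate is $C'$, and whose intersection with its conjugate is $\partial S'=\R C'$. Since $\phi_\nu$ is close to $\phi'$ on $K$, the map $\theta\circ\phi'-\epsilon$ has a lift $\Theta':K^+\to\R^2$ close to $\Theta_\nu$. The two lifts agree on $K\cap\R C'$, where both are integral.

Around a point of $\phi'^{-1}(D_i)$ interior to $S'$, the lift $\Theta'$ would increase by a non-zero multiple of $u_i$. Hence $\phi'^{-1}(D)\subset\R C'$. Each component of $C'$ realizes a non-zero homology class, so its image meets $D$. It therefore has a real point and is invariant. Since $S'$ has genus $0$, it is a maximal real curve.

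To a point $q\in\phi'^{-1}(D_i)$ of multiplicity $m$, associate the oriented segment $[v,v+mu_i]$ joining the values of $\Theta'$ on $\partial S'$ before and after $q$. We claim that, for fixed $i$, these segments tile $\Delta_i$. Let $Y_i$ be the part of $\widehat S_\nu\setminus\operatorname{int}K$ which is mapped to the balls centered on $D_i$. Its boundary is made of
\begin{itemize}
\item pieces of $\R C_\nu$, on which $\Theta_\nu$ is constant;
\item the half-circles of the contact points of $\phi_\nu$ with $D_i$, whose images tile $\Delta_i$;
\item the half-circles of $\partial K^+$ around the points $q\in\phi'^{-1}(D_i)$, with reversed orientation.
\end{itemize}
Along each half-circle, $\Theta_\nu$ changes by a multiple of $u_i$. So each component of $\partial Y_i$ defines a closed walk on a line parallel to $u_i$, and such a walk crosses each primitive segment equally often in both directions. This proves the claim.

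All these segments together therefore tile $\partial\Delta$, counterclockwise. The segments coming from one component of $\R C'$ form a closed walk, so either there are none, or they cover $\partial\Delta$. Hence a single component of $\R C'$ contains $\phi'^{-1}(D)$, and it meets the divisors $D_i$ in their cyclic order. In particular $C'$ is connected and $\phi'$ is a simple Harnack curve of sign $\epsilon$. Moreover $S'$ and $\Theta'$ are the half and the lift associated to $\phi'$ in Section~\ref{sec:arg}.

In each ball, $\phi_\nu$ and $\phi'$ have the same intersection number with $D_i$. Since the balls are arbitrarily small, the numbers $t_{i,j}$ converge. For the areas, add to $P$ the points lying over the nodes of $\phi'$, and let $v\in I$.

Suppose that $\OO'_v$ is an oval. Since $\Theta_\nu=\Theta'$ on $K\cap\R C'$, the set $\OO_{v,\nu}$ is an oval with $\OO_{v,\nu}\cap K=\OO'_v\cap K$. Its remaining arcs are mapped to balls centered on $\phi'(\OO'_v)$. So the cycles $\rho\phi_\nu(\OO_{v,\nu})$ and $\rho\phi'(\OO'_v)$ are homologous in an arbitrarily small neighborhood of the latter. The disks they bound coincide outside this neighborhood, and their areas converge.

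Suppose now that $\OO'_v$ is a point $b$. Let $Y$ be the part of $S_\nu\setminus\operatorname{int}K$ which is mapped to the ball centered at $\phi'(b)$. Its boundary consists of the circle of $\partial K$ around $b$, and possibly of some ovals. On this circle $\Theta'$ winds once around $v$, because $\Theta'^{-1}(v)=\{b\}$. So does $\Theta_\nu$ for large $\nu$, and hence $\Theta_\nu$ takes the value $v$ on $Y$. Thus $\OO_{v,\nu}\subset Y$, and $a_v(\phi_\nu)\to0$.
\end{proof}

For a face $F$ of $\KK$, we denote by $\HH^\epsilon_F$ the set of $(J,\phi)\in\HH^\epsilon$ with $\Phi(\phi)\in F$.

\begin{prop}\label{prop:proper}
Each $\HH^\epsilon$ is open and closed in $\HH$. The functions $t_{i,j}$ and $a_v$ are continuous, and the map $\HH^\epsilon\to\JJ\times\KK$ is proper. On each $\HH^\epsilon_F$, the Hausdorff and $C^\infty$ topologies coincide.
\end{prop}
\begin{proof}
Let $(J_\nu,\phi_\nu)\to(J,\phi)$ in $\HH$. The limit cycle of any subsequence is supported on $\phi(C)$, so it avoids the corners. By Lemma~\ref{lem:limit} it is given by a simple Harnack curve, which has the same image as $\phi$ and so equals $\phi$ by Lemma~\ref{lem:inj}. This proves the continuity of the sign, of the $t_{i,j}$ and of the $a_v$. The genus is constant on $\HH^\epsilon_F$, so convergence in this set is smooth.

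Suppose now only that $(J_\nu,\Phi(\phi_\nu))$ converges. The differences between the $t_{i,j}(\phi_\nu)$ are bounded, so along a subsequence these numbers are all bounded above or all bounded below. By Lemmas~\ref{lem:dichotomy} and~\ref{lem:large}, a limit cycle avoids the corners. By Lemma~\ref{lem:limit}, a subsequence converges in $\HH^\epsilon$.
\end{proof}

\subsection{Deformations}

Let $(J,\phi)\in\HH$ and $\xi\in T_\phi M_J$. Let $q$ be a contact point of order $m$ with $D_i$, and consider the vector field $\partial_y=-w\partial_w$ on the real part of the chart $(z,w)$. We say that $\xi$ \emph{moves $q$ with speed $\tau$} if the normal field $\xi-\tau\partial_y$ along $\OO$ vanishes to order at least $m$ at $q$.

This is the linearization of the condition that a contact of order $m$ persists, at a point whose coordinate $y$ has derivative $\tau$. Indeed, near $\phi(q)$ write the real branch of a curve of $M_J$ as the zero set of a submersion $G$ depending smoothly on the curve. The contact condition consists of $m$ equations, saying that $G|_{\R D_i}$ vanishes to order $m$ at the given point. The linearized equations say that $\dot G+\tau\partial_yG$ vanishes to order $m$ at $\phi(q)$ along $\R D_i$. Since $z\circ\phi=O(s^m)$, this function then vanishes to order $m$ along $\OO$, where it equals $-dG(\xi-\tau\partial_y)$.

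\begin{lemma}\label{lem:zeros}
Suppose that $\xi$ moves each contact point $q$ with a speed $\tau_q\ge0$, and that $da_v(\xi)=0$ for every oval. Then $\xi=0$ and all $\tau_q$ vanish.
\end{lemma}
\begin{proof}
Let $\Omega=dx_1\wedge dx_2$ on $(\R^*)^2$. Near $D_i$ we have $\Omega=dy\wedge dz/z$. Let $s$ be a positively oriented parameter on $\OO$, and set $h=\Omega(\xi,d\phi/ds)$. By \eqref{eq:contact}, at a contact point $q$ of order $m_q$ we have
$$h=\frac{m_q\tau_q}{s-s(q)}+\text{a smooth function}.$$
In particular $\xi=0$ implies $\tau_q=0$. Assume that $\xi\ne0$.

All poles of $h$ are simple with positive residue. So $h$ vanishes between each pole and the next one, and the sum of the orders of $h$ on $\OO$ is non-negative. The order of $\xi$ exceeds that of $h$ by $m_q$ at $q$, and equals it away from the contact points. Hence $\xi$ has at least $\sum m_q=n$ zeros on $\OO$.

On an oval, $da_v(\xi)$ is the integral of the outward component of $\xi$ against a positive density. So $\xi$ has at least two zeros on each oval. Altogether $\xi$ has at least $n+2g$ zeros, whereas it should have $n+2g-2$.
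\end{proof}

\begin{prop}\label{prop:local}
For each face $F$, the map $\HH^\epsilon_F\to\JJ\times F$ is a local homeomorphism. For fixed $J$, its local inverses are smooth, and so are the $t_{i,j}$ along them.
\end{prop}
\begin{proof}
Let $(J,\phi)\in\HH^\epsilon_F$. Take $J'$ close to $J$, numbers $t'_q$ close to the coordinates of the contact points $q$ of $\phi$, and numbers $a'_v$ close to the areas of its ovals. Consider the following conditions on $(\phi',\lambda)\in M_{J'}\times\R$:
\begin{itemize}
\item for each $q$, the curve $\phi'$ has a contact of order $m_q$ with $D$ at the point near $\phi(q)$ with coordinate $t'_q+\lambda$;
\item the ovals of $\phi'$ have areas $a'_v$.
\end{itemize}
These are $n+g$ equations in $n+g$ unknowns. If $(\xi,\dot\lambda)$ lies in the kernel of their linearization at $(\phi,0)$, then $\xi$ preserves the areas to first order and moves each $q$ with speed $\dot\lambda\,dy/dt$. Lemma~\ref{lem:zeros}, applied to $\xi$ or to $-\xi$, gives $(\xi,\dot\lambda)=0$. By the implicit function theorem, there is a unique solution near $(\phi,0)$. It depends continuously on all the data, and smoothly on $(t'_q,a'_v)$.

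By positivity, the prescribed contacts are the only intersections of $\phi'$ with $D$. So $(J',\phi')\in\HH^\epsilon_F$. Conversely, by the last assertion of Proposition~\ref{prop:proper}, every element of $\HH^\epsilon_F$ close to $(J,\phi)$ is obtained in this way.
\end{proof}

\subsection{Counting the sheets}

By Propositions~\ref{prop:proper} and~\ref{prop:local}, each map $\HH^\epsilon_F\to\JJ\times F$ is a finite covering, possibly empty, of a connected space.

\begin{lemma}\label{lem:sheets}
This covering has exactly one sheet.
\end{lemma}
\begin{proof}
It suffices to work over $J_0$. Denote by $H$ and $H_F$ the fibers of $\HH^\epsilon$ and $\HH^\epsilon_F$ over $J_0$. Since $F$ is convex, each component of $H_F$ is mapped homeomorphically onto $F$. We have to show that $H_F$ is non-empty and connected.

Let $F_0$ be the smallest face. It corresponds to rational curves having a single contact point with each $D_i$ for which $d_i>0$. These are exactly the curves
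$$s\longmapsto c\prod_{d_i>0}(s-s_i)^{d_iu_i},$$
where $c\in(\R^*)^2$ and the real numbers $s_i$ increase strictly with $i$. The four signs correspond to the four quadrants in which $c$ may lie. So $H_{F_0}$ is non-empty and connected.

Fix $\phi_0\in H_{F_0}$. We describe $H$ near $\phi_0$ by Brusotti's classical argument. Let $f_0$ be a real Laurent polynomial defining $\phi_0$, and consider the nearby real polynomials $f$ with the same Newton polygon and the same coefficient at one chosen vertex. They depend on $n-1$ boundary coefficients and $p$ interior ones. Near the node labeled $v$, the polynomial $f$ has a non-degenerate extremum. Denote its value by $c_v$.

The boundary coefficients and the $c_v$ are local coordinates at $f_0$. Indeed, a non-zero vector in the kernel of their differential would be a polynomial with only interior monomials which vanishes at all nodes. Its divisor in $X$ has degree $\Delta$ and contains $D$, so it cannot also contain the curve $\phi_0$. Its intersection number with $\phi_0$ would then be at least $n+2p$, instead of $n+2p-2$.

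According to the value of $c_v$, the node becomes an oval, remains a solitary node, or leaves no real point. By Lemma~\ref{lem:labels}, the last case does not occur for a simple Harnack curve. Conversely, if it occurs for no $v$ and all intersections with $D$ are real, then the normalization of $\{f=0\}$ is a simple Harnack curve of sign $\epsilon$. Giving boundary coefficients for which these intersections are real amounts to giving their coordinates $y_{i,1}\le\dots\le y_{i,d_i}$, subject to the Menelaus relation $\sum y_{i,j}=0$.

So in the coordinates $(y_{i,j},c_v)$, the space $H$ is near $\phi_0$ a convex polyhedral cone whose faces are the $H_F$. In particular $\phi_0$ has a neighborhood in $H$ which meets each $H_F$ in a non-empty connected set. On the other hand, $\Phi(\phi_0)$ lies in the closure of $F$, and $\phi_0$ is its only preimage in $H$. By properness, every component of $H_F$ has $\phi_0$ in its closure. Hence there is exactly one component.
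\end{proof}

The map $\HH^\epsilon\to\JJ\times\KK$ is thus a continuous proper bijection between metrizable spaces, and so a homeomorphism. The assertion on singularities is Lemma~\ref{lem:labels}. Any two elements of $\HH^\epsilon_F\cong\JJ\times F$ are joined by a path of immersed curves, continuous in the $C^\infty$ topology, along which the nodes and the contact orders persist. They therefore have the same topological type. For $J=J_0$, the four signs are permuted transitively by the subgroup $\{\pm1\}^2$ of the torus, so this type does not depend on $\epsilon$ either. This ends the proof of Theorem~\ref{thm:toric}. \qed

\appendix
\section{}\label{app}

We give here some consequences of Theorem~\ref{thm:toric}.

\subsection{Curves through $n-1$ boundary points}

For lines in $\C P^2$, the following statement is a case of Gromov's theorem on lines through two points.

\begin{prop}
Fix $J\in\JJ$, a sign $\epsilon$, numbers $a_v\ge0$, and an index $i_0$ with $d_{i_0}>0$. On the half of $\R D_i$ determined by $\epsilon$, choose $d_i$ points if $i\ne i_0$ and $d_{i_0}-1$ points if $i=i_0$, repetitions being allowed. Then exactly one $J$-holomorphic simple Harnack curve of degree $\Delta$ and sign $\epsilon$ has areas $a_v$ and meets $D$ at these points with at least the given multiplicities.
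\end{prop}
\begin{proof}
Complete the configuration by the point of coordinate $r$ on $D_{i_0}$. By Theorem~\ref{thm:toric}, there is a unique curve $\phi_r$ of sign $\epsilon$ and areas $a_v$ whose boundary coordinates are those of this configuration minus a common number $\lambda(r)$. The function $\lambda$ is continuous, and we have to show that it has exactly one zero.

Suppose that $r_\nu\to+\infty$ and $\lambda(r_\nu)\le0$. Then the boundary coordinates of $\phi_{r_\nu}$ are bounded below while one of them tends to $+\infty$. This contradicts Lemmas~\ref{lem:dichotomy}, \ref{lem:large} and~\ref{lem:limit}. So $\lambda>0$ near $+\infty$, and similarly $\lambda<0$ near $-\infty$.

Away from finitely many values of $r$, the face containing $\Phi(\phi_r)$ is locally constant, and $\phi_r$ and $\lambda$ are smooth by Proposition~\ref{prop:local}. The coordinate of the added point has derivative $1-\lambda'$, and the other ones have derivative $-\lambda'$. Lemma~\ref{lem:zeros} excludes $\lambda'\le0$. So $\lambda$ is strictly increasing.
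\end{proof}

\subsection{Nested ovals}

The freedom in the choice of the $\mu_v$ yields a comparison principle in which no area appears.

\begin{prop}
Let $\phi$ and $\phi'$ be distinct simple Harnack curves with the same $J\in\JJ$, degree and sign, and with the same boundary coordinates up to a common shift. Then for some $v\in I$, one of the sets $W_v$ and $W'_v$ is strictly contained in the other.
\end{prop}
\begin{proof}
Otherwise, for each $v$, either $W_v=W'_v$, or each of these two disks has a point outside the closure of the other. In the second case, we can make their areas equal by adding to $\mu_v$ a non-negative form with compact support. For these new area forms $\Phi(\phi)=\Phi(\phi')$, which contradicts Theorem~\ref{thm:toric}.
\end{proof}

In particular, for fixed $J$ and $\epsilon$, the map $\Phi$ remains injective for arbitrary area forms, such as the spherical area on $\R P^2$. The condition near the boundary is only needed for surjectivity.

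\subsection{Symplectic simple Harnack curves}

Let $\omega$ be a K\"ahler form on $X$ with $\conj^*\omega=-\omega$. Let $\mathcal S$ be the space, with its $C^\infty$ topology, of closed connected embedded $\conj$-invariant symplectic surfaces of degree $\Delta$ which meet $D$ transversely and positively, and satisfy the two conditions defining simple Harnack curves.

\begin{prop}
The space $\mathcal S$ has four path components, and all their homotopy groups vanish.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:convex}, the set $\JJ_\omega$ of real $\omega$-tame structures making $D$ holomorphic is a contractible subset of $\JJ$. By Theorem~\ref{thm:toric}, the part of $\HH$ lying over $\JJ_\omega$ and over the open face of $\KK$ has four contractible components. It maps continuously to $\mathcal S$ by Proposition~\ref{prop:proper}, and the sign of a curve only depends on its image. So it suffices to lift every compact family $(\Sigma_b)$ in $\mathcal S$, that is, to find a continuous family $J_b\in\JJ_\omega$ making $\Sigma_b$ holomorphic.

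By Lemma~\ref{lem:convex}, it is enough to find endomorphisms $A_b$ with $\omega(v,A_bv)>0$ which preserve $T\Sigma_b$ and the $TD_i$, and anticommute with $d\conj$. The last condition is obtained by averaging and the others are convex, so the problem is local. Using charts which straighten the surfaces, we may even work at a single point. The only case which is not immediate is that of a point of $\Sigma_b\cap D_i$.

At such a point, let $V=TD_i$. Then $T\Sigma_b$ is the graph of a linear map $\Lambda:V^\omega\to V$, and positivity means that $\det\Lambda>-1$. Choose compatible complex structures $\ii$ on $V$ and $V^\omega$ such that $\Lambda$ is complex linear if $\det\Lambda>0$, and $\|\Lambda\|<1$ otherwise. In both cases $\|\Lambda\ii-\ii\Lambda\|<2$. Hence
$$v+v'\longmapsto \ii v+\ii v'+(\Lambda\ii-\ii\Lambda)v',\qquad v\in V,\ v'\in V^\omega,$$
is a tame complex structure preserving both planes.
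\end{proof}

\subsection{Singular toric surfaces}

In \cite[Appendix A.2]{Bru}, simple Harnack curves are defined in the possibly singular toric surface of a lattice polygon, for real $\omega_{FS}$-tame structures $J$ which equal $J_0$ near the toric boundary. Theorem~\ref{thm:toric} covers this setting too. These curves avoid the corners, so they are the simple Harnack curves of a toric resolution $X$, with $d_i=0$ for the exceptional divisors. The structures $j((1-r)J_0+rJ)$ of Lemma~\ref{lem:convex} equal $J_0$ near the boundary, so they lift to $X$. They are tamed there by the sum of the pull-back of $\omega_{FS}$ and a small K\"ahler form. Hence the lift of $J$ belongs to $\JJ$, and the $J$-holomorphic simple Harnack curves again form four copies of $\KK$.

\end{document}
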